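\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\title{An elementary proof of the selfless dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from the definition, of Robert's theorem that a selfless C*-algebra is simple and is either purely infinite or has stable rank one, strict comparison, and a unique quasitrace. The state need not be faithful.
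\end{abstract}

\maketitle

In \cite{selfless}, Robert introduced selfless C*-probability spaces and proved a dichotomy for them \cite[Theorem 3.1]{selfless}. A selfless $(A,\rho)$ has the uniform Dixmier property. If $\rho$ is a trace, then $A$ has stable rank one, strict comparison, and no other 2-quasitracial state. If $\rho$ is faithful but not a trace, then $A$ is purely infinite, and Gould has since removed faithfulness from this statement \cite{gould}. This theorem is the route to strict comparison for the reduced C*-algebras of free groups and many other groups \cite{AGKP,ozawa}. Converses are proved in \cite{ozawa,converse}.

Robert's proof rests on a good deal of theory. One first shows that the embedding of $A$ in $A*C_r^*(\mathbb F_\infty)$ is existential, using the free exactness theorem of Skoufranis and Pisier \cite{skoufranis,pisier} and superconvergence in the free central limit theorem \cite{BV}. Each conclusion is then imported from a separate theorem applied to that free product: the Dixmier property from \cite{avitzour}, pure infiniteness from \cite{DR}, stable rank one from \cite{DHR}, strict comparison from \cite[Proposition 6.3.2]{nccw}, and uniqueness of the quasitrace from \cite{NR}.

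The work closest to this note is that of Gould and Robert \cite{GR}, in the wider setting of selfless completely positive maps. They obtain comparison from a direct estimate on a semicircular element. They rely on the structure theory of selflessness to supply that element and to pass to matrices, and they reach stable rank one through pureness, by theorems of Thiel and Lin (see the introduction of \cite{GR}).

The proof given here uses none of these results. From free probability it needs only the construction of the reduced free product. Beyond that it needs only elementary C*-algebra theory and the basic facts on Cuntz comparison listed in Section \ref{prelim}.

In Section \ref{wandering} we obtain a free Haar unitary $u$ from the observation that $t=\inf|\rho(w)|$, taken over the unitaries $w\in A$, satisfies $t\leq t^2$. We then show that for every $x\in A$ the operator $ux$ is an upper triangular $2\times2$ matrix. One diagonal entry is $\rho(x^*x)^{1/2}$ times an isometry, and the other has norm at most $\rho(xx^*)^{1/2}$.

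In Section \ref{dichotomy_sec} we prove the theorem, including Gould's extension. The triangular form accounts for both sides of the dichotomy. When the two numbers agree they bound the spectral radius of $ux$, which leads to stable rank one. When they differ they produce a non-unitary isometry, which leads to pure infiniteness. This use of the triangular form, and the shortcut to $u$, appear to be new.

Several ideas are borrowed, although we prove what we use. The compression relations \eqref{compress} are standard, and Klisse and Pagliero characterize selflessness in terms of them \cite{KP}. The averaging argument is that of Powers and Avitzour \cite{powers,avitzour}. Deducing stable rank one from a bound on a spectral radius by a 2-norm is the strategy of Dykema, Haagerup, and R{\o}rdam \cite{DHR}; for the spectral radius of $ux$ in the tracial case see also \cite{HL}. The last step of that deduction is a direct version of an argument of R{\o}rdam \cite[Section 2]{rordam88}. Our comparison estimate is a finite matrix version of the one in \cite[Theorem 3.2]{GR}. It splits a sum of free unitaries into a creation and an annihilation part, as in \cite{voiculescu,HP,ozawa}. The step from strict comparison to uniqueness of the quasitrace is an easy case of \cite[Theorem 3.6]{NR}.

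\section{Preliminaries on comparison, ultrapowers and free products}\label{prelim}

Throughout, $A$ is a unital C*-algebra and $\rho$ is a state on $A$ whose GNS representation, on $H_\rho$ with cyclic vector $\xi_\rho$, is faithful. Since the unitaries span $A$, the vectors $w\xi_\rho$ with $w$ unitary span a dense subspace of $H_\rho$. Hence
\begin{equation}\label{gns}
\text{for each nonzero $b\in A_+$ there is a unitary $w\in A$ with $\rho(w^*bw)>0$.}
\end{equation}
For a projection $E$ we write $E^\perp=1-E$.

For positive elements $a,b$ of a C*-algebra, $a\precsim b$ means that $a$ is a limit of elements of the form $x^*bx$. This relation is transitive, it holds if $a\leq b$, and $b^{1/r}\precsim b$ for $r\in\N$ \cite[Section 2]{rordam92}. A 2-quasitracial state $\phi$ on $A$ is determined by its values on $A_+$ and restricts to a state on each commutative unital C*-subalgebra. It extends to the matrix algebras over $A$, and $d_\phi(a)=\lim_r\phi(a^{1/r})$ is additive on direct sums and monotone for $\precsim$ \cite[Section II]{BH}. If $\rho$ is a trace, its extension to $(A\otimes\mathcal K)_+$ is $\rho(a)=\sum_i\rho(a_{ii})$, and $d_\rho$ has the same two properties there.

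We regard $A$ as the diagonal subalgebra of each of its norm ultrapowers, and we denote the limit states again by $\rho$.

\begin{lemma}\label{descent}
Let $A\subseteq B\subseteq A^\W$ be C*-algebras, where $\W$ is an ultrafilter.
\begin{enumerate}[(i)]
\item If $(x_i)_i$ represents an invertible element of $B$, then $x_i$ is invertible for $\W$-almost all $i$.
\item Isometries of $B$ lift to families of isometries of $A$, and unitaries lift to families of unitaries.
\item If $a,b\in M_n(A)_+$ and $a\precsim b$ in $M_n(B)$, then $a\precsim b$ in $M_n(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(y_i)_i$ represents the inverse, then $x_iy_i$ and $y_ix_i$ tend to $1$ along $\W$.
(ii) In any lift, replace $x_i$ by $x_i(x_i^*x_i)^{-1/2}$ for almost all $i$, and by $1$ for the others.
(iii) An inequality $\|x^*bx-a\|<\epsilon$ in $M_n(A)^\W$ holds at some coordinate.
\end{proof}

Let us recall the construction of $A*A=(A,\rho)*(A,\rho)$ \cite{avitzour,voiculescu}. Take two copies $H_1^\circ,H_2^\circ$ of $H_\rho\ominus\C\xi_\rho$ and put
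\[
F=\C\Omega\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ.
\]
Let $F_j$ be the sum of $\C\Omega$ and the summands with $i_1\neq j$. Then $F=F_j\oplus(H_j^\circ\otimes F_j)\cong H_\rho\otimes F_j$, and we let $\theta_j(x)$ act as $x\otimes1$. The algebra $A*A$ is generated by $\theta_1(A)$ and $\theta_2(A)$. Its state, also written $\rho$, is the vector state of $\Omega$. It vanishes on alternating products of elements of $\theta_1(\ker\rho)$ and $\theta_2(\ker\rho)$.

The compression of $\theta_j(x)$ to $F_j$ is the scalar $\rho(x)$. Let $E\neq0$ be the projection onto $F_2$. Since $F_2^\perp\subseteq F_1$, we have
\begin{equation}\label{compress}
E^\perp\theta_1(x)E^\perp=\rho(x)E^\perp,\qquad E\theta_2(x)E=\rho(x)E.
\end{equation}

The following is \cite[Definition 2.1]{selfless}, with existential embeddings described through ultrapowers as in \cite[Section 1]{selfless}.

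\begin{definition}\label{selflessdef}
The pair $(A,\rho)$ is selfless if $A\neq\C$ and, for some ultrafilter $\U$, there is a unital state-preserving embedding $\sigma\colon A*A\to A^\U$ with $\sigma\theta_1(a)=a$ for all $a\in A$.
\end{definition}

\section{A wandering projection and a triangular form}\label{wandering}

In this section $(A,\rho)$ is selfless.

\begin{lemma}\label{model}
There exist an ultrafilter $\W$, a C*-algebra $A\subseteq B\subseteq A^\W$ represented faithfully and unitally on a Hilbert space $H$, unitaries $u,v\in B$, and a nonzero projection $E\in\mathcal B(H)$ such that
\begin{equation}\label{relations}
E^\perp aE^\perp=\rho(a)E^\perp,\qquad E^\perp vE^\perp=0,\qquad Eu^kE=0
\end{equation}
for all $a\in A$ and all integers $k\neq0$.
\end{lemma}

\begin{proof}
Let $\V$ be a nonprincipal ultrafilter on $\N$, put $B=(A*A)^\V$, and identify $A$ with $\theta_1(A)\subseteq B$. Applied coordinatewise, $\sigma$ embeds $B$ in $(A^\U)^\V=A^\W$, where $\W$ is the product ultrafilter. This embedding fixes $A$ and preserves the state. Represent $\mathcal B(F)^\V$, which contains $B$ and $E$, faithfully and unitally on a Hilbert space $H$. The maps $\theta_j$ extend coordinatewise to maps $A^\V\to B$, and \eqref{compress} holds for all $x\in A^\V$. It therefore suffices to find a Haar unitary $h\in A^\V$, that is, a unitary with $\rho(h^k)=0$ for $k\neq0$, and to set $v=\theta_1(h)$ and $u=\theta_2(h)$.

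Let $t$ be the infimum of $|\rho(w)|$ over the unitaries $w\in A$. If $t=1$, then $w\xi_\rho\in\C\xi_\rho$ for all of them, which forces $A=\C$. So $t<1$. For each such $w$, the state takes the value $\rho(w)^2$ on the unitary $\theta_1(w)\theta_2(w)\in B$. Lifting this unitary by Lemma \ref{descent} gives $t\leq|\rho(w)|^2$. Thus $t\leq t^2$, and so $t=0$.

Hence there is a unitary $w\in A^\V$ with $\rho(w)=0$. As $w$ is represented by a sequence in $\ker\rho$, freeness shows that $\theta_1(w)\theta_2(w)$ is a Haar unitary in $B$. Lifting it, we find for each $n$ a unitary $h_n\in A$ with $|\rho(h_n^k)|<1/n$ for $1\leq k\leq n$. The sequence $(h_n)_n$ represents the required $h$.
\end{proof}

Selflessness will enter only through this lemma. Fix $B,H,u,v,E$ as in its statement, and set
\[
E_k=u^kEu^{-k}\quad(k\geq0),\qquad P=\sum_{k\geq1}E_k.
\]
By \eqref{relations} the nonzero projections $E_k$ are pairwise orthogonal, so the sum converges strongly to a projection $P\leq E^\perp$. Consequently
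\begin{equation}\label{scalar}
PaP=\rho(a)P,\qquad E_jaE_k=\delta_{jk}\rho(a)E_k\qquad(a\in A,\ j,k\geq1).
\end{equation}

\begin{lemma}\label{triangular}
Let $x\in A$. Relative to $H=PH\oplus P^\perp H$,
\[
ux=\begin{pmatrix}X&Y\\0&Z\end{pmatrix},\qquad\text{where}\quad X^*X=\rho(x^*x)1,\quad\|Z\|^2\leq\rho(xx^*).
\]
If $\rho(x)=0$, then $X$ is not surjective.
\end{lemma}

\begin{proof}
Put $Q=E^\perp-P$. From $u^*Pu=E+P$ we get $P^\perp u=uQ$. Since $P$ and $Q$ are orthogonal subprojections of $E^\perp$, \eqref{relations} gives
\[
P^\perp uxP=uQxP=0,\qquad\|P^\perp ux\|^2=\|Qxx^*Q\|\leq\rho(xx^*).
\]
So $X=uxP$, and $X^*X=Px^*xP=\rho(x^*x)P$. If $\rho(x)=0$, then $E^\perp xP=0$, so the range of $X$ lies in $uEH=E_1H\neq PH$.
\end{proof}

\section{The dichotomy}\label{dichotomy_sec}

We first recall the properties involved. The uniform Dixmier property with respect to $\rho$ asks for $N\in\N$ and $0<\gamma<1$ such that each $c\in\ker\rho$ has $N$ unitary conjugates whose average has norm at most $\gamma\|c\|$. A unital C*-algebra $A\neq\C$ is simple and purely infinite when $1\precsim b$ for every nonzero $b\in A_+$. Stable rank one means that the invertible elements are dense. Strict comparison by a trace $\rho$ means that $d_\rho(a)<d_\rho(b)$ implies $a\precsim b$, for $a,b\in(A\otimes\mathcal K)_+$.

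\begin{theorem}[Robert \cite{selfless}; Gould \cite{gould} for nonfaithful $\rho$]\label{dichotomy}
Suppose that $(A,\rho)$ is selfless. Then $A$ has the uniform Dixmier property with respect to $\rho$, is simple, and has no tracial state different from $\rho$. Moreover:
\begin{enumerate}[(i)]
\item If $\rho$ is not a trace, then $A$ is purely infinite.
\item If $\rho$ is a trace, then it is faithful, $A$ has stable rank one and strict comparison by $\rho$, and every 2-quasitracial state on $A$ equals $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{wandering}.

\emph{The Dixmier property.} Let $c\in A$ with $\rho(c)=0$, and put $c_k=u^kcu^{-k}$. Since $E^\perp cE^\perp=0$,
\[
\sum_{k=1}^Nc_k=\sum_{k=1}^NE_kc_k+\sum_{k=1}^NE_k^\perp c_kE_k.
\]
The terms of the first sum on the right have orthogonal ranges, and so do the adjoints of the terms of the second. Each sum thus has norm at most $\sqrt N\|c\|$. Lifting $u$, we find a unitary $w\in A$ with
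\[
\Big\|\frac1N\sum_{k=1}^Nw^kcw^{-k}\Big\|\leq\frac3{\sqrt N}\|c\|.
\]
Taking $N=16$ gives the uniform Dixmier property. Letting $N\to\infty$ shows that, for each $b\in A$, the scalar $\rho(b)$ is a limit of averages of unitary conjugates of $b$. Hence any tracial state equals $\rho$, and by \eqref{gns} any nonzero closed ideal contains $1$.

\medskip
(i) \emph{Pure infiniteness.} We first find a non-unitary isometry in $A$. By polarization, there is $x\in A$ with $\rho(x^*x)\neq\rho(xx^*)$. Subtracting $\rho(x)$ from $x$ lowers both numbers by $|\rho(x)|^2$. After scaling, and passing to the adjoint if necessary, we may therefore assume that
\[
\rho(x)=0,\qquad\rho(xx^*)<1<\rho(x^*x).
\]
In Lemma \ref{triangular} we then have $\|Z\|<1$ and $X=\alpha S$, with $\alpha>1$ and $S$ a non-unitary isometry. The operator $S^*(1-X)=S^*-\alpha$ is invertible and $S^*$ is not. So $1-X$ is left invertible but not invertible. The same holds for
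\[
y=1-ux=\begin{pmatrix}1&-Y\\0&1-Z\end{pmatrix}\begin{pmatrix}1-X&0\\0&1\end{pmatrix},
\]
because the first factor is invertible. Thus $y(y^*y)^{-1/2}$ is a non-unitary isometry in $B$. By Lemma \ref{descent}, there is a non-unitary isometry $s\in A$.

By \eqref{gns} applied to $1-ss^*$, we may conjugate $s$ by a unitary so that $\rho(ss^*)<1$. Lemma \ref{triangular} shows that the isometries $s_k=(us)^k\in B$ satisfy
\[
\|P^\perp s_k\|\leq\rho(ss^*)^{k/2}\to0.
\]
For $b\in A$ we have $P(b-\rho(b))P=0$, and hence $s_k^*bs_k\to\rho(b)1$. So if $b\in A_+$ and $\rho(b)>0$, then $1\precsim b$ in $B$, and in $A$ by Lemma \ref{descent}. By \eqref{gns}, $1\precsim b$ for every nonzero $b\in A_+$.

\medskip
(ii) The trace $\rho$ is faithful by \eqref{gns}.

\emph{Stable rank one.} Let $x\in A$ be non-invertible and let $\epsilon>0$. Put
\[
h=(|x|-\epsilon)_+,\qquad y=x(h+\epsilon)^{-1}.
\]
Then $x-yh=\epsilon y$, and functional calculus gives $\|y\|\leq1$ and $y^*yh=h$. It suffices to show that $yh$ is a limit of invertible elements.

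The contraction $y$ is not unitary and $\rho$ is a faithful trace, so there is $0<\lambda<1$ with $\rho(y^*y)=\rho(yy^*)<\lambda^2$. By Lemma \ref{triangular}, $uy$ is triangular with both diagonal entries of norm less than $\lambda$. So $uy-\lambda$ is invertible in $\mathcal B(H)$, and therefore in $B$. By Lemma \ref{descent}, $wy-\lambda$ is invertible for some unitary $w\in A$. Now
\[
(wy-\lambda)h=(w-\lambda y^*)yh,
\]
and $w-\lambda y^*$ is invertible since $\|\lambda y^*\|<1$. Thus $yh$ is the limit, as $\delta\downarrow0$, of the invertible elements $(w-\lambda y^*)^{-1}(wy-\lambda)(h+\delta)$.

\emph{Strict comparison.} Suppose first that $a,b\in M_n(A)=M_n\otimes A$ are positive contractions with $d_\rho(a)<\rho(b)$. Choose $m\in\N$ with $m\,d_\rho(a)<m\rho(b)-1$. Let $e_1,\ldots,e_{mn^2}$ list the matrix units of $M_n$, each repeated $m$ times, so that
\[
\sum_ke_k^*Te_k=\sum_ke_kTe_k^*=m\operatorname{Tr}(T)1\qquad(T\in M_n).
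\]
Put $v_k=u^kvu^{-k}$ and $z=\sum_ke_k\otimes v_k\in M_n(B)$. On $\C^n\otimes H$ we have $z=L+R$, where
\[
L=\sum_ke_k\otimes v_kE_k^\perp,\qquad R=\sum_ke_k\otimes v_kE_k.
\]
By \eqref{relations}, $v_kE_k^\perp=E_kv_kE_k^\perp$. For a positive contraction $c\in M_n(A)$, let $\bar c=(\rho(c_{ij}))_{ij}$, a positive contraction in $M_n$ with $\operatorname{Tr}(\bar c)=\rho(c)$. Then \eqref{scalar} gives
\begin{align*}
L^*cL&=\sum_ke_k^*\bar ce_k\otimes(1-E_k)\geq m\rho(c)-1,\\
RcR^*&=\sum_ke_k\bar ce_k^*\otimes v_kE_kv_k^*\leq m\rho(c),
\end{align*}
where the first inequality uses $\sum_kE_k\leq1$.

Let $p$ be the range projection of $a$ on $\C^n\otimes H$. Taking $c=a^{1/r}$ in the second inequality and letting $r\to\infty$ gives $\|Rp\|^2\leq m\,d_\rho(a)$. Taking $c=b$ in the first, we obtain for $\xi$ in the range of $p$
\[
\|b^{1/2}z\xi\|\geq\|b^{1/2}L\xi\|-\|R\xi\|\geq\delta\|\xi\|,
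\]
where $\delta=\sqrt{m\rho(b)-1}-\sqrt{m\,d_\rho(a)}>0$. Hence $\delta^2a\leq a^{1/2}z^*bza^{1/2}$. So $a\precsim b$ in $M_n(B)$, and in $M_n(A)$ by Lemma \ref{descent}.

Now let $a,b\in(A\otimes\mathcal K)_+$ satisfy $d_\rho(a)<d_\rho(b)$. After scaling, and replacing $b$ by a root, we may assume that they are contractions with $d_\rho(a)<\rho(b)$. Their upper left $n\times n$ corners satisfy $a_n\precsim a$ and $b_n\precsim b$, and for large $n$ we have $d_\rho(a_n)\leq d_\rho(a)<\rho(b_n)$. By the case just treated, $a_n\precsim b_n\precsim b$. Since $a_n\to a$, we get $a\precsim b$.

\emph{Quasitraces.} Let $\phi$ be a 2-quasitracial state and let $a\in A_+$. If $d_\rho(a)<k/n$ with $k,n\in\N$, then $1_n\otimes a\precsim1_k$ by strict comparison, and so $d_\phi(a)\leq k/n$. Thus $d_\phi\leq d_\rho$ on $A_+$. As $\phi$ and $\rho$ are states on $C^*(1,a)$,
\[
\phi(a)=\int_0^\infty d_\phi((a-t)_+)\,dt\leq\int_0^\infty d_\rho((a-t)_+)\,dt=\rho(a).
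\]
The same inequality for $\|a\|-a$ gives $\phi(a)\geq\rho(a)$. Hence $\phi=\rho$.
\end{proof}

\begin{remark}
In examples, selflessness is often verified in the equivalent form that $A\to A*C(\T)$ is existential \cite[Theorem 2.6]{selfless}. That equivalence is not needed to apply the proof above, since Lemma \ref{model} follows directly from this hypothesis too. Take $B=(A*C(\T))^\V$, define $E$ as before, and let $u$ be the generator of $C(\T)$. Lifting $u$ gives a Haar unitary $h\in A^\V$, and we set $v=\theta_1(h)$.
\end{remark}

\end{document}
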